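\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Asymmetric fast reaction limits for particle systems]{Vanishing, moving and immovable interfaces in asymmetric fast reaction limits for particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-species particle system on the discrete torus of side $N$. One species performs symmetric exclusion, the other is immobile, and they remove each other at asymmetric monomial rates of size $K$. For segregated initial data, we classify the hydrodynamic limits of the mobile species for all monomials and all $1\ll K\ll N^2$, and we show that this range is optimal. Earlier results required $K=O(\sqrt{\log N})$ and covered three families of exponents. The interface vanishes, solves a one-phase Stefan problem, or stays fixed. The classification and the latent heat differ in general from those of the associated reaction-diffusion system. The proof rests on a comparison between reaction rates of different orders.
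\end{abstract}
\maketitle

\section{Introduction}

When two species consume each other much faster than they diffuse, they occupy disjoint regions, and one asks how the interface between these regions evolves. A basic model with one mobile and one immobile species is
\begin{equation}\label{pde}
\partial_tu=\Delta u-Ku^{m_1}v^{m_2},\qquad \partial_tv=-Ku^{m_3}v^{m_4},\qquad K\to\infty .
\end{equation}

For proportional reaction terms, Hilhorst, van der Hout and Peletier obtained a one-phase Stefan problem in the limit \cite{HHP}. Iida, Monobe, Murakawa and Ninomiya found that in the asymmetric case the interface may also vanish at once or remain immovable \cite{IMMN}. Tsukamoto proved that it vanishes for the exponents $(m,1,1,1)$ with any $m>1$ \cite{T1}, and later treated all exponents \cite{T2}. If $m_2>m_4-1$, the interface vanishes, moves or stays fixed according as $m_1>m_3$, $m_1=m_3$ or $m_1<m_3$. If $m_2=m_4-1$ and $m_1>m_3$, a reaction term survives in the limit. In the remaining cases the interface is fixed.

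Less is known about the derivation of these limits from particle systems. Funaki \cite{Fu} and Gravner and Quastel \cite{GQ} derived Stefan problems from balanced models with instantaneous reaction. De Masi, Funaki, Presutti and Vares treated two exclusion processes on a torus of side $N$, annihilating in pairs at a rate $K\le\delta\sqrt{\log N}$ \cite{DFPV}. Their bound on $K$ comes from a factor $e^{CK^2t}$ in the relative entropy method.

The asymmetric problem was introduced by Hayashi \cite{Ha}, and we use a four-exponent version of his model. Let $\T_N^d=(\Z/N\Z)^d$. Let $\eta,\xi\in\{0,1\}^{\T_N^d}$ describe the mobile and the immobile particles, and write $\eta^S=\prod_{x\in S}\eta(x)$. Fix finite sets $A_1,\dots,A_4\subset\Z^d$ containing $0$, and put $m_i=|A_i|$. The process $(\eta_t,\xi_t)$ has generator
\begin{align*}
\mathcal L_Nf={}&N^2\sum_\sigma\bigl[f(\eta\circ\sigma,\xi)-f(\eta,\xi)\bigr]
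+K\sum_x\eta^{x+A_1}\xi^{x+A_2}\bigl[f(\eta-\delta_x,\xi)-f(\eta,\xi)\bigr]\\
&+K\sum_x\eta^{x+A_3}\xi^{x+A_4}\bigl[f(\eta,\xi-\delta_x)-f(\eta,\xi)\bigr],
\end{align*}
where $\sigma$ runs over the transpositions of two neighboring sites. For fixed $K$, its formal hydrodynamic equation is \eqref{pde}.

For $K\to\infty$ with $K\le\delta\sqrt{\log N}$, Hayashi proved that the interface vanishes for the exponents $(m,1,1,1)$ with $m>3$, and that it solves a Stefan problem for $(1,m,1,1)$. For $(1,1,m,1)$ with $m>1$ he obtained subsequential limits, whose interface is immovable under additional assumptions. Thus the vanishing cases $m=2,3$, mixed exponents, and all larger rates $K$ remained open. The case $m_4\ge2$ is excluded in \cite{Ha} by the method of proof.

The present paper treats all exponents in the optimal range of $K$. We identify a function on $\T_N^d$ with the step function $\theta\mapsto f(\lfloor N\theta\rfloor)$ on $\T^d=(\R/\Z)^d$, and write $(f,\varphi)=\int_{\T^d}f\varphi$. For random $f_N$, the notation $f_N\wto f$ means that $(f_N,\varphi)\to(f,\varphi)$ in probability for all $\varphi\in C(\T^d)$. We say that \emph{$\eta$ converges to $u$} if
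\begin{equation}\label{conv}
\sup_{0\le t\le T}|(\eta_t-u(t),\varphi)|\to0\quad\text{in probability}
\end{equation}
for all such $\varphi$ and all $T>0$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] $K=K(N)\to\infty$ and $K/N^2\to0$.
\item[(H2)] There are measurable $u_0,v_0:\T^d\to[0,1]$ with $u_0v_0=0$ and $\int u_0>0$ such that $\eta_0\wto u_0$ and $\xi_0^{\,\cdot+S}\wto v_0^{|S|}$ for each finite $S\subset\Z^d$.
\end{itemize}
The convergences in (H2) hold, for example, for independent occupation variables whose means converge in $L^1$.

The limits are described by a random sequential removal process $\zeta_s$ on $\Z^d$. Initially the sites are occupied independently with probability $\rho$. Let $E_x$, $x\in\Z^d$, be independent exponential variables of mean one. At time $E_x$ the site $x$ is \emph{inspected}: it is emptied if all of $x+A_4$ is occupied at that moment. Set
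\[
\lambda(\rho)=\E\int_0^\infty\zeta_s^{A_2}\,ds,\qquad \gamma(\rho)=\E\,\zeta_\infty(0).
\]
The decisive condition is geometric:
\begin{itemize}
\item[(C)] $y_0+A_4\subset A_2$ for some $y_0\in\Z^d$.
\end{itemize}
Under (C) we have $\zeta_s^{A_2}=0$ for $s\ge E_{y_0}$, so that $\lambda\le1$. We can now state our results.

\begin{theorem}\label{thm:van}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(C)} and $m_1>m_3$. Then $\eta$ converges to the solution of the heat equation on $\T^d$ with initial value $u_0$. Moreover, $\xi_t\wto\gamma(v_0)$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{thm:stefan}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(C)} and $m_1=m_3$. There is a unique pair of bounded nonnegative functions $u,w$ on $(0,\infty)\times\T^d$ such that, with $z(t)=\int_0^tu(s)\,ds$,
\begin{equation}\label{stefan}
u+w=u_0+\Delta z,\qquad w\le\lambda(v_0),\qquad w=\lambda(v_0)\ \text{ a.e. on }\{z>0\}.
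\end{equation}
The function $u$ has a version that is weakly continuous in time, and $\eta$ converges to it. Moreover, for every $t>0$,
\[
\xi_t\wto\gamma(v_0)\one_{\{z(t)>0\}}+v_0\one_{\{z(t)=0\}}.
\]
\end{theorem}

Problem \eqref{stefan} is Duvaut's form \cite{Du} of the one-phase Stefan problem with latent heat $\lambda(v_0)$. Indeed, $H=u+w-\lambda(v_0)$ solves $\partial_tH=\Delta H_+$ with $H(0)=u_0-\lambda(v_0)$.

\begin{theorem}\label{thm:imm}
Assume {\rm(H1)} and {\rm(H2)}. Suppose that $m_1<m_3$, or that {\rm(C)} fails and $v_0<1$ a.e. Let $D\subset\T^d$ be an open set with Lipschitz boundary such that $v_0>0$ a.e. outside $D$ and
\begin{equation}\label{empty}
K\,\E(\xi_0,|\varphi|)\to0\qquad\text{for all }\varphi\in C_c(D).
\end{equation}
Then $\eta$ converges to the solution of the heat equation in $D$ with zero boundary values and initial value $u_0$, extended by zero. If $m_1\le m_3$, then also $\xi_t\wto v_0$ for every $t>0$.
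\end{theorem}

Condition \eqref{empty} is automatic if no immobile particles start in $D$. The last theorem shows that (H1) cannot be relaxed in any dimension.

\begin{theorem}\label{thm:sharp}
Let $A_1=A_3=A_4=\{0\}$ and $A_2=\{x:|x|\le1\}$. Let $u_0,v_0:\T^d\to[0,1]$ be continuous and not identically zero, with $u_0v_0=0$. Let the initial occupation variables be independent with means $u_0(x/N)$ and $v_0(x/N)$. If $\limsup K/N^2>0$, then $\eta$ does not converge to the solution of \eqref{stefan}.
\end{theorem}

If $m_4=1$, then (C) holds, $\gamma=0$ and $\lambda(\rho)=\rho^{m_2}/m_2$. We thus obtain Hayashi's three limits for all $1\ll K\ll N^2$, including the missing cases $m=2,3$.

If $m_4\ge2$, the particle system departs from \eqref{pde}. Take $A_1=A_3=\{0\}$ and $A_4=\{0,e_1\}$. For $m_2=2$, the limit of \eqref{pde} has latent heat $v_0$ \cite{T2}. For $A_2=\{0,2e_1\}$ and $v_0<1$, however, the interface of the particle system does not move. For $A_2=\{0,e_1\}$ it moves with latent heat $v_0(1-e^{-v_0})$ and leaves the density $v_0e^{-v_0}$ behind. These values follow from a classical computation (see \cite{Ev}): the probability $c_n(s)$ that $n$ given consecutive sites on the first axis are occupied in $\zeta_s$ satisfies $c_n'=-(n-1)c_n-c_{n+1}$, so that $c_n=\rho^n\exp\{-(n-1)s-\rho(1-e^{-s})\}$. Also, in the setting of Theorem~\ref{thm:imm}, no reaction term survives when $m_2=m_4-1$. When (C) fails and $m_1>m_3$, we identify the limit of $\eta$ but not that of $\xi$.

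Let us describe the method and what it owes to \cite{T1}. The barrier in \cite[Lemma~2.3]{T1} rests on a dichotomy. Where $u$ is small, a reaction of higher order in $u$ is at most a small multiple of a reaction of lower order. Where $u$ is not small, $K\int_0^tu$ is already so large that the immobile species has been used up. In \cite{T1} this is verified for an explicit subsolution and transferred by the comparison principle. For $m_1\ge2$ the particle system does not preserve the natural order, since an extra mobile particle can cause the removal of a neighbor. The usual replacement lemmas are also insufficient, because their errors are multiplied by $K$.

We apply the dichotomy to the particle system itself, as seen from a reaction event. To control the second alternative, we rescale the density before the event and obtain an ancient subsolution of the heat equation. A bound on the absorbed mass forces it to vanish. This step is close in spirit to the continuity of the temperature in the Stefan problem \cite{CF}. Reactions of the same order are compared by a Liouville theorem for the exclusion process with finitely many particles.

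Section~2 contains the comparison of reaction rates and the coupling with $\zeta$. The four theorems are proved in Section~3.

\section{Comparison of reaction rates and auxiliary processes}

In this section (H1) and (H2) are in force, $T>0$ is fixed, and $Q_T=(0,T)\times\T^d$. Finite sets $A,S$ and centered boxes $\Lambda$ in $\Z^d$ do not depend on $N$. For large $N$ we regard them as subsets of $\T_N^d$.

We construct the process from independent Poisson clocks and exponential variables $E_x$ of mean one. Each bond has a clock of rate $N^2$, which exchanges the values of $\eta$ at its ends. Each site $x$ has a clock of rate $K$, which removes the mobile particle at $x$ if $\eta^{x+A_1}\xi^{x+A_2}=1$. The site $x$ of $\xi$ is inspected when $K\int_0^t\eta_s^{x+A_3}ds$ reaches $E_x$. One inspection suffices, because $\xi^{x+A_4}=0$ at all later times.

Let $\theta$ be an independent uniform point of $\T^d$, and let $X=\lfloor N\theta\rfloor$. The filtration $\F_t$ is generated by $\theta$, the initial state, and the rings and inspections up to time $t$. A statement holds \emph{w.h.p.\ on an event} if the probability that the event occurs and the statement fails tends to zero. Convergence in probability on an event is understood in the same way. We write $\E_\omega$ for the expectation when $X=0$ and the initial state is $\omega$.

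Let $J_t(x)$ count the mobile particles removed at $x$ up to time $t$, and put
\[
R_t(x)=K\int_0^t\eta_s^{x+A_1}\xi_s^{x+A_2}ds,\qquad
z_N(t,x)=\int_0^t\eta_s(x)\,ds,\qquad
Z^S(t)=K\int_0^t\eta_s^{X+S}ds .
\]
Since $R$ is the compensator of $J$ and there are at most $N^d$ mobile particles,
\begin{equation}\label{mass}
\E R_T(X+y)=\E J_T(X+y)\le1\qquad(y\in\Z^d).
\end{equation}
Every local function of $\xi$ is a linear combination of monomials. Hence (H2) gives the following property.
\begin{itemize}
\item[(B)] Conditioned on $\theta\in G$, where $|G|>0$, the law of $\xi_0(X+\cdot)$ converges locally to the average over $\theta\in G$ of the Bernoulli measures of density $v_0(\theta)$.
\end{itemize}

Write $\Delta_Nf(x)=N^2\sum_{|y-x|=1}(f(y)-f(x))$, $P_t=e^{t\Delta_N}$ and $\langle k,f\rangle=\sum_xk(x)f(x)$. If $k_r(x)$ is $\F_0$-measurable and $C^1$ in $r$, then
\begin{equation}\label{dynkin}
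\begin{gathered}
\langle k_t,\eta_t\rangle-\langle k_s,\eta_s\rangle
=\int_s^t\langle(\partial_r+\Delta_N)k_r,\eta_r\rangle\,dr-\int_s^t\langle k_r,dJ_r\rangle+\mathcal M,\\
\E[\mathcal M^2\mid\F_s]\le\int_s^t\langle k_r,-\Delta_Nk_r\rangle\,dr ,
\end{gathered}
\end{equation}
where $\mathcal M$ is the increment of the martingale produced by the exchanges. We use the standard bounds
\begin{equation}\label{kernel}
\|P_r\delta_x\|_\infty\le C(1+N^2r)^{-d/2}+CN^{-d},\qquad
|P_rf(x)-P_rf(y)|\le\frac{C|x-y|}{N\sqrt r}\|f\|_\infty .
\end{equation}
Finally, $b_\Lambda$ denotes the uniform probability on $X+\Lambda$. By distinguishing whether this box contains at least $m$ particles, we get
\begin{equation}\label{block}
\langle b_\Lambda,\eta\rangle\le\frac m{|\Lambda|}+\sum_{S\subset\Lambda,\ |S|=m}\eta^{X+S}.
\end{equation}

We start with a Liouville property.

\begin{lemma}\label{lem:liouville}
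Let $f$ be a positive function on the $j$-element subsets of $\Z^d$ such that $\sum_\sigma(f(\sigma S)-f(S))=0$ for all $S$. Then $f$ is constant.
\end{lemma}
\begin{proof}
Let $V$ be the graph of $j$-tuples of distinct sites, in which two different tuples are adjacent if some $\sigma$ maps one to the other. Its degrees are at most $2dj$, and $f$ lifts to a positive harmonic function on $V$.

The inclusion $V\subset\Z^{dj}$ is a rough isometry. Indeed, every point of $\Z^{dj}$ is within a bounded distance of $V$, and every edge has $\ell^1$-length at most $2$. Conversely, we can transform $\mathbf x$ into $\mathbf y$ by exchanging, for $i=1,\dots,j$ in turn, the site currently holding the $i$th coordinate with the site $y_i$. No such exchange increases the $\ell^1$-distance to $\mathbf y$, and each is a product of at most $2|\mathbf x-\mathbf y|_1$ transpositions of neighbors.

For connected graphs of bounded degree, the conjunction of volume doubling and the scale-invariant weak Poincar\'e inequality is preserved by rough isometries \cite{CS}. On such a graph with these two properties, positive harmonic functions are constant \cite{HS}. Since $\Z^{dj}$ has both properties, the lemma follows.
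\end{proof}

The next lemma compares reactions of the same order. Its errors are small even though the integrals $Z^S$ contain the factor $K$.

\begin{lemma}\label{lem:equal}
Let $A\ne\emptyset$ and $g_t=e^{-Z^A(t)}$.
\begin{itemize}
\item[(i)] If $|S|=|S'|\ge|A|$, then $\E_\omega\int_0^tg\,(dZ^S-dZ^{S'})\to0$ uniformly in $\omega$ and $t\le T$.
\item[(ii)] If $|S|=|A|$ and $M>0$, then
\[
\sup\{|Z^S(t)-Z^A(t)|:t\le T,\ Z^A(t)\le M\}\to0\quad\text{in probability}.
\]
\item[(iii)] If {\rm(C)} holds and $m_1\ge m_3$, then $\limsup_N\E R_T(X)^2<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $j\ge|A|$ and arbitrary sequences $\omega=\omega_N$ and $t=t_N\le T$. For $S\subset\T_N^d$ with $|S|=j$, set $f_N(S)=1+\E_\omega\int_0^tg\,dZ^S$. We have
\[
\mathcal L_N\eta^S=N^2\sum_\sigma(\eta^{\sigma S}-\eta^S)-K\eta^S\sum_{x\in S}\eta^{x+A_1}\xi^{x+A_2},
\]
and $-Kg\le g'\le0$. Dynkin's formula for $g_t\eta_t^S\in[0,1]$ therefore gives
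\begin{equation}\label{almost}
\Bigl|\sum_\sigma\bigl(f_N(\sigma S)-f_N(S)\bigr)\Bigr|\le(j+1)\frac K{N^2}f_N(S).
\end{equation}
In particular, $f_N(\sigma S)\le(2dj+1)f_N(S)$ for large $N$. If $S\supset A$, then $f_N(S)\le2$, because $\int g\,dZ^A\le1$. Hence $f_N(S)$ is bounded for each fixed $S$. By \eqref{almost} and Lemma~\ref{lem:liouville}, every pointwise subsequential limit of $f_N$ is constant. This proves (i).

(ii) Let $Y(t)=\int_0^tg\,(dZ^S-dZ^A)$. By (i) and the Markov property, there are constants $\delta_N\to0$ with $|\E[Y(T)-Y(t)\mid\F_t]|\le\delta_N$. Consequently
\[
\E Y(T)^2=2\,\E\int_0^T\E[Y(T)-Y(t)\mid\F_t]\,dY(t)\le2\delta_N(2+\delta_N).
\]
As $Y(t)$ is within $\delta_N$ of the martingale $\E[Y(T)\mid\F_t]$, Doob's inequality gives $\E\sup_{t\le T}Y(t)^2\to0$. Integration by parts in $Z^S-Z^A=\int g^{-1}dY$ yields $|Z^S(t)-Z^A(t)|\le2e^{Z^A(t)}\sup|Y|$, and (ii) follows.

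(iii) Repeat the proof of (i) with $j=m_3$ and the weight $g_t=\xi_t^{y_0+A_4}$. This weight drops to zero at rate at most $m_4K$, so \eqref{almost} holds with $j+m_4$ in place of $j+1$. Moreover, $f_N(y_0+A_3)\le2$, since the immobile particle at $y_0$ is removed at most once. Choose $S\subset A_1$ with $|S|=m_3$. By (C), $R_t(0)\le\int_0^tg\,dZ^S$. Thus $\E_\omega R_T(0)\le C$ uniformly in $\omega$ and large $N$. The Markov property gives
\[
\E R_T(X)^2=2\,\E\int_0^T\bigl(R_T(X)-R_t(X)\bigr)\,dR_t(X)\le2C^2 .\qedhere
\]
\end{proof}

To compare reactions of different orders, we need a property of ancient subsolutions of the heat equation. The variable $s$ below is backward time, and $\Gamma(s,y)=(4\pi s)^{-d/2}e^{-|y|^2/4s}$.

\begin{lemma}\label{lem:ancient}
Let $0\le U\le1$ satisfy $\partial_sU+\Delta U\ge0$ in the sense of distributions on $(0,\infty)\times\R^d$. Suppose that $\Phi_U(s):=\int\Gamma(s,y)U(s,y)\,dy\ge\alpha$ for a.e.\ $s$. Then, for every $L>0$,
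\[
\lim_{h\to\infty}\frac1h\int_0^{Lh}\!\!\int_{\R^d}\Gamma(h,y)U(s,y)\,dy\,ds\ge L\alpha .
\]
\end{lemma}
\begin{proof}
Let $\mu_U=\partial_sU+\Delta U$, a nonnegative measure. Test it with $\psi(s)\Gamma(s,y)$ times a spatial cutoff, where $0\le\psi\in C_c^\infty(0,\infty)$. Removing the cutoff by Fatou's lemma, we obtain
\begin{equation}\label{mono}
0\le\int\psi\,\Gamma\,d\mu_U\le-\int\psi'\,\Phi_U\,ds .
\end{equation}
Thus $\Phi_U$ agrees a.e.\ with a nondecreasing function, whose limit at infinity is some $c\ge\alpha$.

Let $V$ be a weak-$*$ limit point of $U_h(s,y)=U(hs,\sqrt h\,y)$ as $h\to\infty$. It satisfies the same differential inequality. Since $\Phi_{U_h}(s)=\Phi_U(hs)$, we have $\Phi_V=c$ a.e., and \eqref{mono} for $V$ gives $\mu_V=0$. Bounded ancient solutions of the heat equation are constant, so $V=c$. The expression in the lemma equals $\int_0^L\int\Gamma(1,y)U_h\,dy\,ds$, which therefore tends to $Lc$.
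\end{proof}

We now prove the particle version of the dichotomy of \cite{T1}. We use Andjel's inequality \cite{An}: a symmetric exclusion process $\bar\eta$ with deterministic initial state satisfies $\E\bar\eta_t^{S\cup S'}\le\E\bar\eta_t^S\,\E\bar\eta_t^{S'}$ for disjoint finite sets $S,S'$.

\begin{lemma}\label{lem:higher}
Let $|S|>|A|\ge1$ and $M>0$. On the event $\{u_0(\theta)=0\}$,
\[
\sup\{Z^S(t):t\le T,\ Z^A(t)\le M\}\to0\quad\text{in probability}.
\]
\end{lemma}
\begin{proof}
Put $m=|A|$, $g=e^{-Z^A}$, $\chi=\one_{\{u_0(\theta)=0\}}$ and
\[
\alpha_N(S)=\E\Bigl[\chi\int_0^Tg\,dZ^S\Bigr].
\]
By Lemma~\ref{lem:equal}(i), any subsequence has a further subsequence along which $\alpha_N(S)\to\alpha_{|S|}$ for all $S$ with $|S|\ge m$. Here $1\ge\alpha_m\ge\alpha_{m+1}\ge\cdots$. Since $g\ge e^{-M}$ as long as $Z^A\le M$, it suffices to prove $\alpha_{m+1}=0$.

\emph{Step 1: small and large densities.} Let $0<\delta<1$ and $|\Lambda|\ge4m/\delta$. If $X+\Lambda$ contains $n$ mobile particles, the average of $\eta^{X+S}$ over the $j$-element subsets of $\Lambda$ is
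\[
\pi_j=\prod_{i=0}^{j-1}\frac{n-i}{|\Lambda|-i}.
\]
If $n\le\delta|\Lambda|$, then $\pi_{m+1}\le\delta\pi_m$. Otherwise each factor with $i\le2m$ is at least $\delta/2$. In both cases $\pi_{m+1}\le\delta\pi_m+(2/\delta)^m\pi_{2m+1}$. Therefore
\[
\alpha_{m+1}\le\delta+(2/\delta)^m\alpha_{2m+1},
\]
and it remains to show that $\alpha_{2m+1}=0$.

\emph{Step 2: the process seen from a reaction event.} Choose $A'$ disjoint from $A$ with $|A'|=m$, and let $B=A\cup A'$. For a measurable process $F_t$, define
\[
\Q(F_t)=\E\Bigl[\chi\int_0^TF_t\,g_t\,dZ^B(t)\Bigr].
\]
Thus $t$ is a random time under $\Q$. We have $g\,dZ^B\le-dg$. Hence, for a random variable $Y\ge0$ not depending on $t$ and for $|S|=m$,
\begin{equation}\label{Q1}
\Q(Y)\le\E Y,\qquad\Q(Z^S(t))\le\alpha_N(S),
\end{equation}
where the second bound follows by integration by parts.

Next, for each $H>0$,
\begin{equation}\label{Q2}
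\Q(\one_{\{t\le H/K\}})\to0 .
\end{equation}
To see this, fix $y\in B$. Ignoring removals, we bound the left side by
\[
H\sup_{t\le H/K}\E[\chi\,P_t\eta_0(X+y)].
\]
Replacing $\one_{\{u_0=0\}}$ by a continuous $\varphi$ changes the expectation by at most $\|\one_{\{u_0=0\}}-\varphi\|_{L^1}$. After this replacement it tends to $(u_0,\varphi)$ uniformly in $t\le H/K$, by (H2). Letting $\varphi\to\one_{\{u_0=0\}}$ in $L^1$ proves \eqref{Q2}.

The third property transfers fluctuation bounds to $\Q$. Suppose that, for a constant $\beta$, we have $\E[F_t^2\mid\F_{t-H/K}]\le\beta^2$ for all $t\in[H/K,T]$. Then, for $N$ large independently of $H$ and $F$,
\begin{equation}\label{Q3}
\Q(|F_t|\one_{\{t\ge H/K\}})\le2e^{(m+1)H}\beta .
\end{equation}
For the proof, put $r=t-H/K$. Let $\bar\eta$ start from $\eta_r$ at time $r$ and use only the exchanges, so that $\eta_t\le\bar\eta_t$. Let $q_S=\E[\bar\eta_t^{X+S}\mid\F_r]$. The Cauchy--Schwarz inequality and Andjel's inequality give
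\[
\E[g_t\eta_t^{X+B}|F_t|\mid\F_r]\le\beta g_r\sqrt{q_Aq_{A'}}\le\tfrac12\beta g_r(q_A+q_{A'}).
\]
Now let $|S|=m$, and trace the sites of $X+S$ backward through the exchanges from time $t$ to time $r$. These $m$ paths occupy distinct sites at each time. Given the exchanges, they meet no ring of a site clock with probability $e^{-mH}$, and in that case $\eta_t^{X+S}=\bar\eta_t^{X+S}$. Since also $g_t\ge e^{-H}g_r$, we get
\[
g_rq_S\le e^{(m+1)H}\E[g_t\eta_t^{X+S}\mid\F_r].
\]
Multiply by $K\chi$, take expectations and integrate in $t$. As $\alpha_N(A)+\alpha_N(A')\le3$ for large $N$, this proves \eqref{Q3}.

\emph{Step 3: an ancient subsolution.} Let $\e=\sqrt K/N\to0$, set $\eta_r=0$ for $r<0$, and define
\[
U_N(s,y)=\Q\bigl(\eta_{t-s/K}(X+\lfloor y/\e\rfloor)\bigr),\qquad s>0,\ y\in\R^d .
\]
Then $0\le U_N\le1$. Passing to a subsequence, let $U$ be its weak-$*$ limit. By \eqref{Q2}, we may discard the times $t\le H/K$, for any fixed $H$, in the computations below.

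Let $0\le\psi\in C_c^\infty((0,H)\times\R^d)$. Apply \eqref{dynkin} on $[t-H/K,t]$ with $k_r(X+x)=\e^d\psi(K(t-r),\e x)$. Its support fits in the torus because $N\e\to\infty$. Since $dJ\ge0$,
\[
\iint(\Delta\psi-\partial_s\psi)(s,y)\,\eta_{t-s/K}(X+\lfloor y/\e\rfloor)\,dy\,ds\ge-\mathcal M-C\e ,
\]
and the conditional second moment of $\mathcal M$ is $O(\e^d)$. Applying $\Q$ and \eqref{Q3}, we find $\partial_sU+\Delta U\ge0$.

For fixed $h>0$ and $\Lambda$, the local central limit theorem on $\Z^d$, in its $\ell^1$ form, gives
\begin{equation}\label{clt}
\Q\bigl(\langle P_{h/K}b_\Lambda,\eta_{t-s/K}\rangle\bigr)=\int\Gamma(h,y)U_N(s,y)\,dy+o(1)
\end{equation}
uniformly in $s$. Apply \eqref{dynkin} on $[t-s/K,t]$ with $k_r=P_{t-r}b_\Lambda$. This gives
\[
\langle b_\Lambda,\eta_t\rangle\le\langle P_{s/K}b_\Lambda,\eta_{t-s/K}\rangle+\mathcal M,\qquad
\E[\mathcal M^2\mid\F_{t-s/K}]\le\tfrac12\langle b_\Lambda,b_\Lambda\rangle\le|\Lambda|^{-1}.
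\]
For each $y\in\Z^d$, the quantity $\Q(\eta_t(X+y))=\alpha_N(B\cup\{y\})$ has a limit that is at least $\alpha_{2m+1}$. By \eqref{Q3} and \eqref{clt},
\[
\alpha_{2m+1}\le\Phi_{U_N}(s)+2e^{(m+1)s}|\Lambda|^{-1/2}+o(1).
\]
We integrate over a bounded interval of $s$, let $N\to\infty$, and then let $\Lambda\uparrow\Z^d$. It follows that $\Phi_U\ge\alpha_{2m+1}$ a.e.

\emph{Step 4: the absorbed mass.} Fix $h,L>0$ and $\Lambda$, and let
\[
k=\frac Kh\int_0^{h/K}P_rb_\Lambda\,dr,\qquad\text{so that}\qquad\Delta_Nk=\frac Kh(P_{h/K}b_\Lambda-b_\Lambda).
\]
Then $k$ is a probability on $\T_N^d$, and $\|k\|_\infty\to0$ by \eqref{kernel} and (H1). Formula \eqref{dynkin} on $[t-Lh/K,t]$, together with \eqref{block}, gives
\[
\frac Kh\int_{t-Lh/K}^t\langle P_{h/K}b_\Lambda,\eta_r\rangle\,dr
\le1+\langle k,J_T\rangle+\frac{Lm}{|\Lambda|}+\frac1h\sum_{S\subset\Lambda,\ |S|=m}Z^S(t)-\mathcal M .
\]
The conditional second moment of $\mathcal M$ is at most $L\|k\|_\infty$. By \eqref{Q1} and \eqref{mass}, $\Q(\langle k,J_T\rangle)\le1$. Applying $\Q$ and using \eqref{Q1}, \eqref{Q3} and \eqref{clt}, we obtain in the limit
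\[
\frac1h\int_0^{Lh}\!\!\int\Gamma(h,y)U(s,y)\,dy\,ds\le2+\frac{Lm}{|\Lambda|}+\frac1h\binom{|\Lambda|}m .
\]
Let $h\to\infty$. Lemma~\ref{lem:ancient} yields $\alpha_{2m+1}\le2/L+m/|\Lambda|$. Since $L$ and $\Lambda$ are arbitrary, $\alpha_{2m+1}=0$.
\end{proof}

The next lemma provides compactness. It also shows that $Z^A$ diverges wherever the limit of $z_N$ is positive.

\begin{lemma}\label{lem:z}
The laws of $z_N$ are tight in $L^2(Q_T)$. Moreover, for $A\ne\emptyset$, $t\le T$ and $M>0$,
\begin{equation}\label{pos}
\E\bigl[z_N(t,X)\one_{\{Z^A(t)\le M\}}\bigr]\to0 .
\end{equation}
\end{lemma}
\begin{proof}
For fixed $h>0$, apply \eqref{dynkin} with $k=\int_0^hP_r\delta_X\,dr$. We get
\[
P_hz_N(t,X)-z_N(t,X)=\langle k,\eta_t-\eta_0\rangle+\langle k,J_t\rangle-\mathcal M,
\]
where $\E\mathcal M^2\le T\|k\|_\infty\to0$. By \eqref{mass},
\begin{equation}\label{smooth}
\limsup_N\,\sup_{t\le T}\E|P_hz_N(t,X)-z_N(t,X)|\le2h .
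\end{equation}
The functions $z_N$ are bounded by $T$ and $1$-Lipschitz in $t$. By \eqref{kernel}, the functions $P_hz_N$ lie in a fixed compact subset of $L^2(Q_T)$ for each $h$. Tightness now follows from \eqref{smooth}.

The same two estimates show that $\E|z_N(t,X+y)-z_N(t,X)|\to0$ for each $y$. So we may replace $z_N(t,X)$ in \eqref{pos} by $\langle b_\Lambda,z_N(t)\rangle$. By \eqref{block} with $m=|A|$,
\[
\langle b_\Lambda,z_N(t)\rangle\le\frac{mT}{|\Lambda|}+\frac1K\sum_{S\subset\Lambda,\ |S|=m}Z^S(t).
\]
On $\{Z^A(t)\le M\}$, the sum is bounded in probability by Lemma~\ref{lem:equal}(ii). The upper limit in \eqref{pos} is thus at most $mT/|\Lambda|$, for every $\Lambda$.
\end{proof}

Because of the Lipschitz bound, convergence of $z_N$ in $L^2(Q_T)$ implies convergence in $C([0,T];L^2(\T^d))$.

We finally couple the immobile particles with the removal process. From now on $\zeta$ denotes that process on $\T_N^d$, started from $\xi_0$ and driven by the same variables $E_x$ as $\xi$. We write
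\[
Z=Z^{A_3},\qquad\ell(x)=\int_0^\infty\zeta_s^{x+A_2}\,ds .
\]
Thus $\ell(x)$ is the lifetime of the pattern $x+A_2$ in $\zeta$. Under (C), $\ell(x)\le E_{x+y_0}$.

\begin{lemma}\label{lem:rsa}
\begin{itemize}
\item[(i)] We have $\zeta_\infty\wto\gamma(v_0)$. Under {\rm(C)}, also $\ell\wto\lambda(v_0)$.
\item[(ii)] For each $\delta>0$, w.h.p., for all $t\le T$ and $x\in X+A_2$,
\[
\zeta_{Z(t)+\delta}(x)\le\xi_t(x)\le\zeta_{(Z(t)-\delta)_+}(x).
\]
\item[(iii)] If {\rm(C)} holds and $m_1=m_3$, then $\E|R_t(X)-\min\{Z(t),\ell(X)\}|\to0$ for each $t\le T$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the usual localization for sequential deposition (see \cite{Pe}). A \emph{chain} is a sequence $x_0,\dots,x_n$ with $x_{i+1}\in x_i+A_4$ and $E_{x_0}>\dots>E_{x_n}$. A chain of $n$ steps starts at a given site with probability at most $m_4^n/(n+1)!$. In particular, the removal process on $\Z^d$ is well defined.

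For a large box $\Lambda$, let $\mathcal G_\Lambda(x)$ be the event that $x_n+A_4\subset x+\Lambda$ for every chain starting in $x+A_2$. It depends only on the variables $E_y$ with $y\in x+\Lambda$, and its probability tends to one as $\Lambda\uparrow\Z^d$. On this event, induction in the order of the $E_y$ shows that the outcomes of the inspections at the sites of these chains are determined by $\xi_0$ and the order of the inspections in $x+\Lambda$.

(i) After multiplication by $\one_{\mathcal G_\Lambda(x)}$, both $\zeta_\infty(x)$ and $\ell(x)$ are local functions of $(\xi_0,E)$. The error tends to zero in $L^1$ as $\Lambda\uparrow\Z^d$, uniformly in large $N$. Given $\xi_0$, these local functions have finite-range dependence and bounded second moments. Their conditional means are fixed linear combinations of monomials $\xi_0^{x+S}$. Hence (H2) gives (i).

(ii) Choose $\Lambda$, then $M$, and then $0<\delta'<\min\{\delta,1\}$, so that the following event has probability close to one: $\mathcal G_\Lambda(X)$ occurs, and the numbers $E_x$, $x\in X+\Lambda$, are at most $M-1$ and differ pairwise by more than $2\delta'$. By Lemma~\ref{lem:equal}(ii), w.h.p.\ $|Z^{y+A_3}(t)-Z(t)|<\delta'$ for all $y\in\Lambda$ and all $t\le T$ with $Z(t)\le M$.

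When both events occur, a site $x\in X+\Lambda$ has been inspected in $\xi$ by time $t$ if $Z(t)\ge E_x+\delta'$. It has not been inspected if $Z(t)\le E_x-\delta'$. So the inspections in $X+\Lambda$ take place in the same order in $\xi$ as in $\zeta$, and those in $X+A_2$ have the same outcomes. This gives (ii).

(iii) Let $t^*$ be the minimum of $t$ and the first time at which $\xi^{X+A_2}=0$. Then $R_t(X)=Z^{A_1}(t^*)$. By (ii), $Z(t^*)-\min\{Z(t),\ell(X)\}\to0$ in probability. In particular $Z(t^*)$ is tight, and Lemma~\ref{lem:equal}(ii) gives $Z^{A_1}(t^*)-Z(t^*)\to0$ in probability. Lemma~\ref{lem:equal}(iii) supplies uniform integrability.
\end{proof}

\section{Proof of main theorems}

Let $\varphi\in C^\infty(\T^d)$, and let $k(x)$ be its integral over the cell of $x$. In \eqref{dynkin}, the martingale then has second moment $O(N^{-d})$. The same is true of $\langle k,J_t-R_t\rangle$, by \eqref{mass}. Doob's inequality gives, for any choice of $K$,
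\begin{equation}\label{macro}
\E\sup_{t\le T}\bigl|(\eta_t+R_t-\eta_0,\varphi)-(z_N(t),\Delta\varphi)\bigr|\to0 .
\end{equation}
We first reduce the theorems to the identification of the limit of $z_N$.

\begin{lemma}\label{lem:reduce}
Assume {\rm(H1)} and {\rm(H2)}. Let $u$ be deterministic, bounded and weakly continuous in time, with $u(0)=u_0$, and let $z(t)=\int_0^tu$. Suppose that $z_N\to z$ in probability in $L^2(Q_T)$ for every $T$. Then the following hold for every $t>0$.
\begin{itemize}
\item[(i)] $\eta$ converges to $u$, and $(R_t,\varphi)\to(u_0-u(t),\varphi)+(z(t),\Delta\varphi)$ in probability for smooth $\varphi$.
\item[(ii)] $\xi_t(X)=\zeta_\infty(X)$ w.h.p.\ on $\{z(t,\theta)>0\}$.
\item[(iii)] Let $m_1=m_3$, and let $G\subset\T^d$ be measurable. If $R_t(X+y)\to0$ in probability on $\{\theta\in G\}$ for every $y$, then $\xi_t(X)=\xi_0(X)$ w.h.p.\ on $\{\theta\in G\}$.
\end{itemize}
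\end{lemma}
\begin{proof}
(i) It suffices to consider smooth $\varphi\ge0$. By \eqref{macro}, the time integrals of $(R_t,\varphi)$ converge to those of the asserted limit, which is continuous in $t$ and vanishes at $t=0$. Extend both by zero to $t<0$. Being nondecreasing, $(R_t,\varphi)$ lies between its averages over $[t-h,t]$ and $[t,t+h]$. It therefore converges uniformly on bounded intervals, in probability. Now \eqref{macro} gives \eqref{conv}.

(ii) By \eqref{pos}, $Z(t)\to\infty$ in probability on this event. Since $\zeta_s(X)=\zeta_\infty(X)$ for $s\ge E_X$, Lemma~\ref{lem:rsa}(ii) applies.

(iii) By (B), $\xi_0(X)=0$ w.h.p.\ on $\{v_0(\theta)=0\}$, so we may assume that $v_0>0$ on $G$. Let $\mathcal P_y=\{\xi_0^{X+y+A_2}=1\}$. Suppose that $\mathcal P_y$ occurs, that $Z(t)>\delta$, and that $E_x>2\delta$ for all $x\in X+y+A_2$. Consider the time at which $Z=\delta$. By Lemma~\ref{lem:equal}(ii), w.h.p.\ none of these sites has yet been inspected, and $Z^{y+A_1}\ge\delta/2$. Then $R_t(X+y)\ge\delta/2$. The hypothesis therefore gives
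\[
\limsup_N\Prob(\theta\in G,\ \mathcal P_y,\ Z(t)>\delta)\le2m_2\delta .
\]
The left side is nonincreasing in $\delta$, so it vanishes for all $\delta>0$. By (B), the probability that $\theta\in G$ and no $\mathcal P_y$ with $y\in\Lambda$ occurs is small for large $\Lambda$ and $N$. Hence $Z(t)\to0$ in probability on $\{\theta\in G\}$, and w.h.p.\ the site $X$ is not inspected by time $t$.
\end{proof}

In the vanishing case, Lemma~\ref{lem:higher} shows that the immobile particles absorb no mass in the limit.

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Let $\tau$ be the inspection time of $X+y_0$ in $\xi$. By (C), $\xi^{X+A_2}=0$ from then on. Thus
\[
R_T(X)\le Z^{A_1}(T\wedge\tau),\qquad Z^{y_0+A_3}(T\wedge\tau)\le E_{X+y_0}.
\]
Since $m_1>m_3$, Lemma~\ref{lem:higher} shows that $R_T(X)\to0$ in probability on $\{u_0(\theta)=0\}$. On the complementary event $v_0(\theta)=0$, so w.h.p.\ $\xi_0(X)=0$ and $R_T(X)=0$. Lemma~\ref{lem:equal}(iii) now gives $\E R_T(X)\to0$.

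By Lemma~\ref{lem:z} and \eqref{macro}, every limit in law of $z_N$ solves $\partial_tz=\Delta z+u_0$ with $z(0)=0$. Hence $z_N\to z=\int_0^te^{s\Delta}u_0\,ds$ in probability. As $z(t)>0$ everywhere for $t>0$, the theorem follows from Lemma~\ref{lem:reduce}(i), (ii) and Lemma~\ref{lem:rsa}(i).
\end{proof}

When the two orders agree, the absorbed mass is given by the lifetimes $\ell(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:stefan}]
Two solutions of \eqref{stefan} satisfy $(w-w')(z-z')\ge0$ and
\[
\partial_t(z-z')-\Delta(z-z')=-(w-w').
\]
Their time derivatives and Laplacians are bounded, so we may multiply by $z-z'$ and integrate. This proves uniqueness on each $Q_T$.

Next, put
\[
r_N(t,x)=\Bigl(\ell(x)-K\int_0^t\eta_s^{x+A_3}ds\Bigr)_+ .
\]
Then $0\le r_N\le\ell$ and $\E\,\ell(X)^2\le2$. By Lemma~\ref{lem:rsa}(iii) and dominated convergence in $t$,
\begin{equation}\label{Rr}
\E\|R-(\ell-r_N)\|_{L^1(Q_T)}\to0 .
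\end{equation}
Moreover,
\[
\E[z_N(t,X)r_N(t,X)]\le T\,\E[\ell(X)\one_{\{\ell(X)>M\}}]+M\,\E[z_N(t,X)\one_{\{Z(t)\le M\}}].
\]
Using \eqref{pos} and then letting $M\to\infty$, we get $\E\int_{Q_T}z_Nr_N\to0$.

The triples $(z_N,r_N,\|r_N\|_{L^2})$ are tight in $L^2(Q_T)\times H^{-1}(Q_T)\times\R$. By Skorokhod's theorem we may assume that, along a subsequence, $z_N\to z$ strongly and $r_N\to r$ weakly in $L^2(Q_T)$, almost surely. Then $r\ge0$ and $zr=0$. Put $u=\partial_tz\in[0,1]$ and $w=\lambda(v_0)-r$. Since $r_N\le\ell$ and $\ell\wto\lambda(v_0)$, we have $w\ge0$. By \eqref{macro} and \eqref{Rr}, $u+w=u_0+\Delta z$. So $(u,w)$ solves \eqref{stefan}. This proves existence, and uniqueness shows that $z_N\to z$ in probability along the whole sequence.

We check continuity in time. For every $t\ge0$, the distribution $u_0+\Delta z(t)$ is a bounded function, and it depends weakly continuously on $t$. Hence $z(t)\in H^2(\T^d)$, and $\Delta z(t)=0$ a.e.\ on $\{z(t)=0\}$. Since $w\le u_0+\Delta z$, $w\le\lambda(v_0)$ and $u_0\lambda(v_0)=0$, we obtain
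\begin{equation}\label{w}
w(t)=\lambda(v_0)\one_{\{z(t)>0\}}
\end{equation}
for a.e.\ $t$. We use \eqref{w} as the definition for all $t$. This version is nondecreasing and left-continuous. Its right limit also satisfies $w(t+)\le u_0+\Delta z(t)$, and so vanishes on $\{z(t)=0\}$ for the same reason. Thus $w$ is continuous in $L^1$, with $w(0)=0$. Consequently $u=u_0+\Delta z-w$ is weakly continuous, with $u(0)=u_0$.

Lemma~\ref{lem:reduce}(i) now shows that $\eta$ converges to $u$. Together with Lemma~\ref{lem:equal}(iii), it shows that the functions $x\mapsto\E R_t(x)$ converge to $w(t)$ weakly in $L^2(\T^d)$. For $G=\{z(t)=0\}$, this and \eqref{w} give $\E[R_t(X+y)\one_G(\theta)]\to0$ for each $y$. By Lemma~\ref{lem:reduce}(ii) and (iii),
\[
\E\|\xi_t-\xi_0\one_G-\zeta_\infty\one_{G^c}\|_{L^1}\to0 .
\]
The fields $\xi_0$ and $\zeta_\infty$ are bounded, so their weak convergence extends to bounded measurable test functions. This gives the limit of $\xi_t$.
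\end{proof}

In the remaining cases some immobile particles survive long enough to absorb arbitrarily large amounts of mass.

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
We first show that $Z^{A_1}(T)$ is tight on the event $\mathcal V=\{v_0(\theta)>0\}$. Note that $u_0(\theta)=0$ on $\mathcal V$.

Suppose that $m_1<m_3$, and let $\mathcal P_y=\{\xi_0^{X+y+A_2}=1\}$. Apply Lemma~\ref{lem:higher} with $A=y+A_1$ and translates of $A_3$ as the sets $S$. It shows that, w.h.p.\ on $\mathcal V$, no site of $X+y+A_2$ is inspected at a time $t\le T$ with $Z^{y+A_1}(t)\le M$. Hence
\begin{equation}\label{trap}
R_T(X+y)\ge\min\{Z^{y+A_1}(T),M\}\qquad\text{w.h.p.\ on }\mathcal V\cap\mathcal P_y .
\end{equation}

Suppose instead that (C) fails and $v_0<1$. Now let $\mathcal P_y$ be the event that $\xi_0=1$ on $X+y+A_2$ and $\xi_0=0$ on the rest of $X+y+A_2+A_4$. For each $x\in X+y+A_2$, the set $x+A_4$ then contains an empty site. None of these particles is ever removed, so \eqref{trap} holds again.

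In both cases \eqref{trap}, \eqref{mass} and Lemma~\ref{lem:equal}(ii) give
\[
\limsup_N\Prob(\mathcal V,\ \mathcal P_y,\ Z^{A_1}(T)>M+1)\le1/M .
\]
By (B), the probability that $\mathcal V$ occurs and no $\mathcal P_y$ with $y\in\Lambda$ occurs is small for large $\Lambda$ and $N$. Summing over $y\in\Lambda$, and letting first $M\to\infty$ and then $\Lambda\uparrow\Z^d$, we obtain tightness. By \eqref{pos}, $\E[z_N(T,X)\one_{\mathcal V}]\to0$.

Let $z$ be a limit in law of $z_N$. We have just shown that $z(t)=0$ a.e.\ outside $D$. Since $\eta,R\ge0$, \eqref{macro} gives $\Delta z(t)\ge-1$ on $\T^d$. Mollifying and multiplying by the mollified function, we get $\int|\nabla z(t)|^2\le T$. As $\partial D$ is Lipschitz, $z\in L^\infty(0,T;H_0^1(D))$. For $\varphi\in C_c^\infty(D)$, condition \eqref{empty} gives
\[
\E(R_T,|\varphi|)\le KT\,\E(\xi_0,|\varphi|)\to0 .
\]
Hence $\partial_tz=\Delta z+u_0$ in $D$, with $z(0)=0$ and $\partial_tz$ bounded. By the energy estimate, $z$ is the time integral of the Dirichlet heat flow $u$ of $u_0$. Since $u_0=0$ a.e.\ outside $D$, Lemma~\ref{lem:reduce}(i) shows that $\eta$ converges to $u$.

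It remains to consider $\xi$. If $m_1<m_3$, the tightness of $Z^{A_1}(T)$ and Lemma~\ref{lem:higher} give $Z(T)\to0$ in probability on $\mathcal V$. So w.h.p.\ on $\mathcal V$ the site $X$ is not inspected. If $m_1=m_3$, then Lemma~\ref{lem:reduce}(i) gives $(R_t,\varphi)\to0$ for smooth $\varphi$ supported in $G=\T^d\setminus\overline D$. Since $R_t\ge0$, Lemma~\ref{lem:reduce}(iii) applies to this set $G$. By \eqref{empty}, $v_0=0$ a.e.\ in $D$, and $\xi_0(X)=0$ w.h.p.\ off $\mathcal V$. In both cases, therefore, $\xi_t(X)=\xi_0(X)$ w.h.p., and $\xi_t\wto v_0$.
\end{proof}

Finally, when $K$ is at least of order $N^2$, the particles at the edge of a pattern shield its center. This lowers the absorbed mass.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Pass to a subsequence with $K/N^2\ge\kappa>0$. Fix $T>0$ and $x\in\T_N^d$, and put
\[
g_t=\xi_t^{x+A_2},\qquad a(y)=K\,\E\int_0^Tg_t\eta_t(y)\,dt .
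\]
Then $a(x)=\E R_T(x)$. The weight $g$ drops to zero at rate $K\sum_{y\in x+A_2}\eta(y)$, so
\[
a(x)+\sum_{|y-x|=1}a(y)\le\E g_0 .
\]
When $g\,\eta(x)=1$, each of the two particles at $x$ is removed at rate $K$. Hence
\[
\mathcal L_N(g\,\eta(x))\le g\,\Delta_N\eta(x)-2Kg\,\eta(x).
\]
Since $g_0\eta_0(x)=0$ almost surely, Dynkin's formula gives
\[
\sum_{|y-x|=1}a(y)\ge(2d+2\kappa)\,a(x).
\]
Therefore, uniformly in $x$,
\begin{equation}\label{small}
\E R_T(x)\le\frac{v_0(x/N)^{2d+1}+o(1)}{2d+1+2\kappa}.
\end{equation}

Suppose that $\eta$ converges to the solution of \eqref{stefan}. By \eqref{macro}, the functions $x\mapsto\E R_T(x)$ then converge weakly to $w(T)$. By \eqref{w}, this limit equals $v_0^{2d+1}/(2d+1)$ on $\{z(T)>0\}$. In view of \eqref{small}, $v_0=0$ a.e.\ on that set, and so $w=0$ on $Q_T$. Then $u$ solves the heat equation, and $z(T)>0$ everywhere. This contradicts $v_0\not\equiv0$.
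\end{proof}

\begin{thebibliography}{99}
\bibitem{An} E.~D. Andjel, \emph{A correlation inequality for the symmetric exclusion process}, Ann. Probab. 16 (1988), 717--721.
\bibitem{CF} L.~A. Caffarelli and A. Friedman, \emph{Continuity of the temperature in the Stefan problem}, Indiana Univ. Math. J. 28 (1979), 53--70.
\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11 (1995), 687--726.
\bibitem{DFPV} A. De Masi, T. Funaki, E. Presutti and M.~E. Vares, \emph{Fast-reaction limit for Glauber--Kawasaki dynamics with two components}, ALEA Lat. Am. J. Probab. Math. Stat. 16 (2019), 957--976.
\bibitem{Du} G. Duvaut, \emph{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris 276 (1973), 1461--1463.
\bibitem{Ev} J.~W. Evans, \emph{Random and cooperative sequential adsorption}, Rev. Mod. Phys. 65 (1993), 1281--1329.
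\bibitem{Fu} T. Funaki, \emph{Free boundary problem from stochastic lattice gas model}, Ann. Inst. H. Poincar\'e Probab. Statist. 35 (1999), 573--603.
\bibitem{GQ} J. Gravner and J. Quastel, \emph{Internal DLA and the Stefan problem}, Ann. Probab. 28 (2000), 1528--1562.
\bibitem{Ha} K. Hayashi, \emph{Spatial-segregation limit for exclusion processes with two components under unbalanced reaction}, Electron. J. Probab. 26 (2021); arXiv:2002.04802.
\bibitem{HHP} D. Hilhorst, R. van der Hout and L.~A. Peletier, \emph{The fast reaction limit for a reaction-diffusion system}, J. Math. Anal. Appl. 199 (1996), 349--373.
\bibitem{HS} I. Holopainen and P.~M. Soardi, \emph{A strong Liouville theorem for $p$-harmonic functions on graphs}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 205--226.
\bibitem{IMMN} M. Iida, H. Monobe, H. Murakawa and H. Ninomiya, \emph{Vanishing, moving and immovable interfaces in fast reaction limits}, J. Differential Equations 263 (2017), 2715--2735.
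\bibitem{Pe} M.~D. Penrose, \emph{Limit theorems for monotonic particle systems and sequential deposition}, Stochastic Process. Appl. 98 (2002), 175--197.
\bibitem{T1} Y. Tsukamoto, \emph{Vanishing interfaces in an asymmetric fast reaction limit}, arXiv:2604.24318.
\bibitem{T2} Y. Tsukamoto, \emph{Classification of fast reaction limits for a two-component reaction--diffusion system}, arXiv:2611.31697.
\end{thebibliography}

\end{document}
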